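# HOW LONG CAN A BREAKTHROUGH TRAP LAST?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-period, two-outcome agency model, Mudekereza (2026) gives a sufficient condition for a *breakthrough trap*: after an early success, no contract induces an agent who distrusts his principal's roadmap to innovate again. We give a necessary and sufficient condition for innovation to stay uncontractible until the relationship ends, at every finite horizon and for any finite sets of outcomes and models. Without discounting, we find the exact asymptotics of the critical cost, and we show that in long relationships every trap is of this lasting kind. With discounting and an infinite horizon, a trap is possible if and only if an explicit series converges. Both answers depend on how well empirical frequencies can approximate the roadmap. We also show that the known speed limit on innovation is sharp and holds without a unique best-fitting model.

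## 1. Introduction

A firm that hires a researcher usually gives him a set of forecasts along with his contract. His experiments then tell him which forecast is best, and also whether any of them deserves trust. Mudekereza (2026) shows that the second lesson can destroy incentives. If an early success is poorly explained by this *roadmap*, the researcher may become so cautious that no reward makes another experiment worthwhile.

That result (his Theorem 1) has three restrictions. Its condition is only sufficient. It requires two outcomes and two models, one of which makes success sufficiently rare. Finally, the decision that follows the breakthrough is the last one in the relationship.

The last restriction matters most. Consider a scientist whose first trial succeeds and whose best model puts the success rate at 45 percent. If a second trial fails, the model fits his record almost perfectly, and his trust returns. Had he secretly skipped that trial, he would still be distrustful. The principal can therefore reward the trial with a risky payment in a *third* period, which is worth more to a scientist who ran it. In the numerical example of Mudekereza (2026), innovation is implementable up to a cost of about 0.03. With one more period, it is implementable at a cost of 72.

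Our main result, Theorem 1, removes all three restrictions. At every finite horizon $T$, it identifies the exact cost above which no contract induces any further innovation. With two periods, this cost has a closed form, which settles the whole parameter range of the original theorem.

Theorem 2 treats long undiscounted relationships. The same cost then also decides whether the agent can be made to innovate *immediately* after the breakthrough, and we compute it up to a factor $1+o(1)$. With two outcomes, it grows at least as fast as $T^4$, and this exponent is exact for almost every roadmap.

Theorem 3 treats an infinite horizon with discounting. For almost every roadmap, a sufficiently high cost produces a trap. For a dense set of roadmaps, including all those with rational probabilities, no cost does. Theorem 4 shows that the long-run bound on innovation in Mudekereza (2026, Theorem 2) is the best possible.

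— *Related Work*: The model is that of Mudekereza (2026), who builds on Manso (2011). It combines the preferences of Hansen and Sargent (2001) and Cerreia-Vioglio et al. (2025) with the updating rule of Lanzani (2025). The two-period, two-outcome case of our threshold is displayed in Mudekereza (2026, Section 3.1.3) as an implementability frontier. That paper proves the formula for degenerate beliefs and proves lower bounds for other beliefs. Our one-period step is an instance of the duality of Toland (1978) and Singer (1979).

— *Outline*: Section 2 states the model. Sections 3 and 4 treat finite and infinite horizons. Section 5 concludes, and the Appendix contains the proofs.

## 2. Framework

### 2.1 Learning

**Actions and roadmap.** Dates are $t=1,\dots,T$, with $2\le T\le\infty$. The outcome set $Y$ has $d+1\ge2$ elements, and outcome $1$ is a success. The routine action $a=1$ is free and has model $r\in\Delta(Y)$. The innovative action $a=2$ costs $k>0$ and has a finite set of models $Q\subset\Delta(Y)$, with prior $\mu_1$. All of these distributions have full support. Let $\underline q$ be the smallest probability assigned by $r$ or by a model in $Q$, and put $\bar b=\log(1/\underline q)$.

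**States.** The agent's private state is the vector $N\in\mathbb Z_+^Y$ that counts the outcomes of his past innovations. We write $e_y$ for unit vectors and $|\cdot|$ for the $\ell^1$ norm, and we call $|N|$ the *size* of $N$. With $D$ denoting Kullback–Leibler divergence, his posterior, log-likelihood ratio and concern for misspecification are
$$
\mu_N(q)\propto\mu_1(q)\prod_y q(y)^{N(y)},\qquad L(N)=|N|\min_{q\in Q}D\Big(\frac N{|N|}\Big\|q\Big),\qquad \lambda_t(N)=\frac{L(N)}{\gamma(t-1)}.
$$
Here $\gamma>0$, $t\ge2$ and $L(0)=0$. The initial concern $\lambda_1\ge0$ plays no role. Put $\ell=L(e_1)=-\log\max_{q\in Q}q(1)>0$.

### 2.2 Agency problem

**Contracts.** A contract is a bounded family of utility payments $x_t(s,y)$, where $s\in Y^{t-1}$ is the public history and $y$ is the current outcome. The discount factor is $\beta\in(0,1]$, with $\beta<1$ if $T=\infty$. A contract that pays zero after some date is equivalent to a contract with that horizon.

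**Agent.** For $z\in\mathbb R^Y$, let
$$
g_q(z;\lambda)=\min_{\pi\in\Delta(Y)}\Big\{\pi\cdot z+\frac{D(\pi\|q)}\lambda\Big\}=-\frac1\lambda\log\sum_yq(y)e^{-\lambda z(y)},\qquad g_q(z;0)=q\cdot z .
$$
The values of the two actions are
$$
\begin{aligned}
V^1_t(s,N)&=g_r\big(y\mapsto x_t(s,y)+\beta W_{t+1}(sy,N);\ \lambda_t(N)\big),\\
V^2_t(s,N)&=\sum_q\mu_N(q)\,g_q\big(y\mapsto x_t(s,y)+\beta W_{t+1}(sy,N+e_y);\ \lambda_t(N)\big)-k,
\end{aligned}\tag{1}
$$
where $W_t=\max\{V^1_t,V^2_t\}$ and $W_{T+1}=0$. For $T=\infty$, take the unique bounded solution. An optimal strategy chooses a maximizer at each node. This is the recursion of Mudekereza (2026, Section 5 and Appendix E).

The *breakthrough node* is $(t,s,N)=(2,1,e_1)$: the agent has innovated once and succeeded.

**Definition 1.** There is a *trap* if the routine action is optimal at the breakthrough node under every contract. There is a *lasting trap* if, from that node, it is optimal under every contract to take the routine action at all remaining dates.

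For $T=2$ the two notions agree. Up to indifference, they are the breakthrough trap of Mudekereza (2026).

## 3. Breakthrough Traps at a Finite Horizon

### 3.1 The critical cost

Let $n_0$ be the least $n\ge1$ such that $nq$ is an integer vector for some $q\in Q$, with $n_0=\infty$ if no model is rational. Then $n_0\ge2$, and $L(N)>0$ whenever $0<|N|<n_0$. For $\pi\in\Delta(Y)$, define
$$
J^1_N(\pi)=D(\pi\|r),\qquad J^2_N(\pi)=\min\Big\{\sum_q\mu_N(q)D(\pi_q\|q):\ \pi_q\in\Delta(Y),\ \sum_q\mu_N(q)\pi_q=\pi\Big\},
$$
$$
f^a_N(\pi)=\frac{J^a_N(\pi)}{L(N)}-\frac{D(\pi\|r)}{\ell}.
$$

Consider an auxiliary problem that involves no contract. Starting from $N_2=e_1$, a *policy* chooses an action $a_t$ and a distribution $\pi_t$ as functions of $(t,N_t)$. An outcome $y_t$ is drawn from $\pi_t$, and the state increases by $e_{y_t}$ if $a_t=2$. For $T\le n_0$, let
$$
\kappa_T=\sup\ \frac{\mathbb E\sum_{t=2}^T\beta^{t-2}(t-1)f^{a_t}_{N_t}(\pi_t)}{\mathbb E\sum_{t=2}^T\beta^{t-2}\mathbf 1\{a_t=2\}},\tag{2}
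$$
where the supremum is over policies that innovate at least once. This number depends on neither $k$ nor $\gamma$. Set $\kappa_T=\infty$ for $T>n_0$.

**Theorem 1 (Exact threshold).** *Let $T<\infty$.*

1. *If $T>n_0$, there is no trap for any $k$ and $\gamma$.*
2. *If $T\le n_0$, then $\kappa_T<\infty$, and there is a lasting trap if and only if $k\ge\gamma\kappa_T$. In that case, under every contract and at every date after the breakthrough, an agent in state $e_1$ prefers the routine action by at least $k-\gamma\kappa_T$.*
3. *For $T=2$,*
$$
\kappa_2=\frac1\ell\,\max_{y\in Y}\sum_{q\in Q}\mu_{e_1}(q)\log\frac{r(y)}{q(y)},
$$
*and $\gamma\kappa_2$ is the post-success incentive capacity, that is, the supremum of $V^2_2-V^1_2+k$ over contracts at the breakthrough node.*

When $k>\gamma\kappa_T$, innovation never follows a breakthrough in equilibrium. The principal's profit is then independent of any scale-up value attached to such innovation, as in the original theorem.

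For the original setting, take $T=2$, $Y=\{0,1\}$ and $r(1)=p$. Let the two models have success probabilities $\theta_L<p<\theta_H$, with prior $m$ on $\theta_H$. Put
$$
h=\frac k\gamma\log\frac1{\theta_H},\qquad h^*=\log\frac{1-p}{1-\theta_H}.
$$
Mudekereza (2026, Theorem 1) states that if $h>h^*$, then capacity is below $k$ for all sufficiently small $\theta_L$.

**Corollary 1.** *Capacity is below $k$ for all sufficiently small $\theta_L$ if and only if $h\ge h^*$. In that case, it is below $k$ for exactly those $\theta_L\in(0,p)$ that satisfy*
$$
(1-m)\theta_L\Big(\log\frac p{\theta_L}-h\Big)<m\theta_H\Big(h+\log\frac{\theta_H}p\Big).\tag{3}
$$
*This covers all of $(0,p)$ if the right side exceeds $(1-m)pe^{-1-h}$. Otherwise, it excludes a compact interval containing $pe^{-1-h}$.*

#### 3.1.1 Illustration: a third period

Take the parameters of Mudekereza (2026, Section 3.1.1):
$$
p=0.4,\quad\theta_H=0.45,\quad\theta_L=0.02,\quad m=0.5,\quad\gamma=0.4,\quad k=0.05,\quad\beta=1.
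$$
Then $\gamma\kappa_2\approx0.031$, so there is a trap when $T=2$.

Now let $T=3$. Pay 2 for a success at date 2, pay 1 at date 3 if dates 2 and 3 both fail, and pay nothing otherwise. After a failure at date 2, the agent has $\lambda_3\approx0.013$ if he innovated and $\lambda_3\approx0.998$ if he did not. He values the last payment at about $0.60$ and $0.48$, respectively. This gives $V_2^2\approx0.81>0.72\approx V_2^1$, so he innovates.

Larger payments raise the gap between the two valuations to $2\gamma\log(1/p)\,[1/L(e_0+e_1)-1/\ell]\approx72.02$. By Lemma 2 below, there is no trap for any $k\le72$.

### 3.2 Long relationships

The distance between a model and the records of length $n$ is
$$
\delta_q(n)=\min_{N\in\mathbb Z^Y_+,\ |N|=n}\|N-nq\|_q,\qquad\text{where }\ \|v\|_q^2=\sum_y\frac{v(y)^2}{q(y)}.
$$
With two outcomes and $q(1)=\theta$, it is the distance from $n\theta$ to the nearest integer, divided by $\sqrt{\theta(1-\theta)}$. Put $c=\max_y\log(1/r(y))$ and $c_q=\max_y\log(1/q(y))$.

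**Theorem 2.** *Suppose $\beta=1$ and no model is rational.*

1. *As $T\to\infty$,*
$$
\kappa_T=(1+o(1))\max_{q\in Q}\ \max_{1\le n<T}\ \frac{c\,(T^2-n^2)+2(c_q-c)^+\,T}{\delta_q(n)^2}.\tag{4}
$$
2. *There is $T_0$, independent of $k$ and $\gamma$, such that for $T\ge T_0$ there is a trap if and only if $k\ge\gamma\kappa_T$. At these horizons, every trap is lasting.*

To interpret (4), suppose that the principal pays generously off a single outcome path. A cautious agent evaluates this contract almost entirely on that path, however unlikely it is. If the path lets him build a record of length $n$ that nearly matches $q$, his log-likelihood ratio falls to about $\delta_q(n)^2/2n$. His restored trust is worth about $2\gamma cnt/\delta_q(n)^2$ at each later date $t$, and it costs about $kn$ to acquire. Summing over $t$ and comparing gives the leading term. The other term reflects the option to innovate at the last date.

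**Corollary 2.** *Let $\beta=1$. For every roadmap, $\liminf_T\kappa_T/T^{2+2/d}>0$. If $\inf_nn^{1/d}\delta_q(n)>0$ for all $q\in Q$, then $\kappa_T$ has exact order $T^{2+2/d}$. For Lebesgue-almost every roadmap, $\kappa_T=T^{2+2/d+o(1)}$, and the longest horizon with a trap is*
$$
(k/\gamma)^{\frac d{2d+2}+o(1)}\qquad\text{as }k/\gamma\to\infty .
$$

With two outcomes, the longest horizon is thus typically the fourth root of $k/\gamma$.

### 3.3 Discussion of results and assumptions

**Short horizons.** Theorem 2(2) cannot hold at every horizon. Take two outcomes, uniform $r$, and a single model with $q(1)=0.99$. Let $T=3$, $\beta=1$, $\gamma=\ell$ and $k=5$. An agent who takes the routine action at date 2 has capacity $2\log50>5$ at date 3, so there is no lasting trap.

An agent who innovates at date 2 has $\lambda_3\ge1$. His date-3 value exceeds the lowest payment by at most $\max\{\log2,\log100-5\}=\log2$, and no agent gets less than the lowest payment. Hence $V^2_2-V^1_2\le\log50+\log2-5<0$, and there is a trap. The inequalities are strict, so they persist at nearby irrational models.

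**Payments.** Adding a constant to all payments changes no decision, so our contracts can be taken nonnegative. As in the original model, there is no common cap on payments. Our results concern what can be implemented, and implementation may be expensive.

## 4. Infinite Horizon

Throughout this section, $T=\infty$ and $\beta<1$.

### 4.1 When a trap is possible

Define
$$
\Sigma=\sum_{q\in Q}\sum_{n\ge1}\frac{\beta^{n-1}n^2}{\delta_q(n)^2}\in(0,\infty].
$$

**Theorem 3.** *If $\Sigma<\infty$, there is a trap whenever*
$$
k\ge\frac{2\gamma\bar b}{\underline q(1-\beta)^2}\,\Sigma .
$$
*If $\Sigma=\infty$, there is no trap for any $k$ and $\gamma$. The roadmaps with $\Sigma=\infty$ form a dense $G_\delta$ set of Lebesgue measure zero, which contains every roadmap with a rational model.*

Discounting therefore preserves the trap unless some model can be matched with exponential accuracy by finite records.

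### 4.2 The speed limit is sharp

Let the outcomes of innovation be i.i.d. with true law $p_*$. Suppose $D_*=\min_{q\in Q}D(p_*\|q)>0$, and let $Q_*$ be the set of minimizers. Let $\alpha_t$ be the fraction of the first $t$ dates at which the agent innovates, and put
$$
\Lambda_*=\max_{q\in Q_*}\max_{y\in Y}\log\frac{r(y)}{q(y)},\qquad\alpha_*=\frac{\gamma\Lambda_*}{kD_*}.
$$
Mudekereza (2026, Theorem 2) proves $\limsup\alpha_t\le\alpha_*$ for two outcomes and two models when $Q_*$ is a singleton.

**Theorem 4.** *Suppose $r\notin Q$, and suppose that $p_*$ has full support or $Q_*$ is a singleton.*

1. *Under every contract and every optimal strategy, $\limsup\alpha_t\le\alpha_*$ almost surely.*
2. *For each $\alpha<\min\{1,\alpha_*\}$, there is a periodic contract under which every optimal strategy has $\limsup\alpha_t\ge\alpha$ almost surely. If $Q_*$ is a singleton, then also $\liminf\alpha_t\ge\alpha$ almost surely.*

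The hypotheses always hold in the original two-outcome setting. There, $\min\{1,\alpha_*\}$ is the exact speed limit, with or without ties.

## 5. Concluding Remarks

### 5.1 Related literature

In Bergemann and Hege (1998), Hörner and Samuelson (2013) and Bhaskar and Mailath (2019), a hidden deviation changes the agent's private belief, and the resulting rents make incentives more costly. Here a deviation also changes his trust, and the principal can use that difference to her advantage. Li and Oikonomou (2024) study contracts for a misspecified Bayesian learner, who has no such concern for robustness. The ratio in (2) is similar in form to the index of Gittins (1979).

### 5.2 Conclusion

We have characterized lasting traps at every finite horizon. For traps that need not last, we have the exact threshold at $T=2$ and at long undiscounted horizons, and an exact existence criterion at the infinite horizon. We do not have an exact threshold for such traps at the other finite horizons. There, we know that $k<\gamma\kappa_2$ rules one out and $k\ge\gamma\kappa_T$ produces one. The dependence on arithmetic comes from the likelihood-ratio rule, under which a close fit removes almost all distrust. Other updating rules may behave differently.

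## Appendix: Proofs

We call date $t$ *step* $j=t-1$, so the state at step $j$ has size at most $j$. A routine step is a *wait*, and an innovative step is a *move*. Constants $C$ depend only on $(r,Q,\mu_1)$ unless stated otherwise. Put
$$
b^1_N(y)=\log\frac1{r(y)},\qquad b^2_N(y)=\sum_q\mu_N(q)\log\frac1{q(y)} .
$$
These numbers lie in $[-\log(1-\underline q),\bar b]$. Write $\mathrm{Ent}$ for Shannon entropy. Choosing $\pi_q=\pi$ for all $q$ gives
$$
0\le J^a_N(\pi)\le\pi\cdot b^a_N-\mathrm{Ent}(\pi).\tag{5}
$$
The upper bound is an equality for $a=1$. It is also an equality when $\pi$ is a point mass, since that choice is then the only feasible one.

### A.1 The rent recursion

Let $G^1_N(z;\lambda)=g_r(z;\lambda)$ and $G^2_N(z;\lambda)=\sum_q\mu_N(q)g_q(z;\lambda)$.

**Lemma 1.** *For $\lambda,\lambda'>0$ and $\rho\in\mathbb R^Y$,*
$$
\sup_z\big\{G^a_N(z+\rho;\lambda)-g_r(z;\lambda')\big\}=\sup_\pi\Big\{\pi\cdot\rho+\frac{J^a_N(\pi)}\lambda-\frac{D(\pi\|r)}{\lambda'}\Big\}.
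$$

*Proof.* By definition, $G^a_N(z;\lambda)=\min_\pi\{\pi\cdot z+J^a_N(\pi)/\lambda\}$. The function $J^a_N$ is convex and lower semicontinuous, so it equals its biconjugate (Rockafellar, 1970, Theorem 12.2). That is, $\sup_z\{G^a_N(z;\lambda)-\pi\cdot z\}=J^a_N(\pi)/\lambda$. Now write $-g_r(z;\lambda')=\max_\pi\{-\pi\cdot z-D(\pi\|r)/\lambda'\}$ and exchange the two suprema. ∎

Let $T<\infty$. Let $U_t(s)$ be the value of waiting at all remaining dates in state $e_1$. Define
$$
R^a_t(N)=\sup_x\{V^a_t(s,N)-U_t(s)\},\qquad R_t=\max\{R_t^1,R_t^2\},\qquad R_{T+1}=0.
$$
These quantities do not depend on $s$. Write $N^{1,y}=N$ and $N^{2,y}=N+e_y$.

**Lemma 2.** *If $L(N)>0$, then, with $0\cdot\infty=0$,*
$$
R^a_t(N)=\sup_\pi\Big\{\gamma(t-1)f^a_N(\pi)-k\mathbf 1\{a=2\}+\beta\sum_y\pi(y)R_{t+1}(N^{a,y})\Big\}.\tag{6}
$$
*If $R^2_2(e_1)>R^1_2(e_1)$, there is no trap.*

*Proof.* Put
$$
z(y)=x_t(s,y)+\beta U_{t+1}(sy),\qquad\rho(y)=\beta\big[W_{t+1}(sy,N^{a,y})-U_{t+1}(sy)\big].
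$$
Then $V^a_t-U_t=G^a_N(z+\rho;\lambda_t(N))-g_r(z;\lambda_t(e_1))-k\mathbf 1\{a=2\}$. Given the later payments, $z$ can be chosen freely, so Lemma 1 applies. Each $\rho(y)$ depends only on the payments after $sy$. These can be chosen separately for each $y$, and the supremum of $\rho(y)$ is $\beta R_{t+1}(N^{a,y})$. This proves (6).

For the last claim, choose a contract with $V^2_2-U_2>R^1_2(e_1)$. Since $R^1_2(e_1)\ge V^1_2-U_2$, innovation is strictly optimal. ∎

Suppose $T\le n_0$. The *value* of a policy is $\gamma$ times the numerator in (2), minus $k$ times the denominator. By (6) and backward induction, $R^a_2(e_1)$ is the supremum of the values of policies with first action $a$.

### A.2 Proof of Theorem 1 and Corollary 1

*Part 1.* By paying zero afterward, we may assume $T=n_0+1$. Choose $q$ such that $N^\circ=n_0q$ is an integer vector. Then $N^\circ\ge e_1$ and $L(N^\circ)=0$. In that state, at date $T$,
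$$
V^1_T-U_T=r\cdot z-g_r(z;\lambda_T(e_1)),\qquad z=x_T(s,\cdot).
$$
This is unbounded above in $z$, so $R_T(N^\circ)=\infty$.

Apply (6) with point masses along $n_0-1$ moves from $e_1$ to $N^\circ$. This gives $R^2_2(e_1)=\infty$. After a wait at date 2, all states up to date $T$ have size below $n_0$, so $R^1_2(e_1)<\infty$. Lemma 2 shows that there is no trap.

*Part 2.* Waits do not change the state, so the date of a policy's first move is deterministic. A policy with no move has numerator zero. Any other policy has denominator at least $\beta^{T-2}$, and numerators are bounded. Thus $\kappa_T<\infty$.

If $k<\gamma\kappa_T$, some policy has positive value. Some contract then has $W_2>U_2$, so there is no lasting trap.

If $k\ge\gamma\kappa_T$, a policy whose first move is at date $t$ has value at most $-\beta^{t-2}(k-\gamma\kappa_T)$. The supremum of these values is $\beta^{t-2}R^2_t(e_1)$. Hence, in state $e_1$,
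$$
V^2_t\le U_t-(k-\gamma\kappa_T)\le V^1_t-(k-\gamma\kappa_T).
$$

*Part 3.* By (5), $J^2_{e_1}(\pi)-D(\pi\|r)\le\pi\cdot(b^2_{e_1}-b^1_{e_1})$, with equality at point masses. This gives the formula. Since $U_2=V^1_2$ when $T=2$, the capacity is $R^2_2(e_1)+k=\gamma\kappa_2$. ∎

*Proof of Corollary 1.* By Part 3, capacity is below $k$ if and only if both (3) and
$$
m\theta_H(h^*-h)+(1-m)\theta_L\Big(\log\frac{1-p}{1-\theta_L}-h\Big)<0
$$
hold. The last inequality holds for all $\theta_L<p$ if $h\ge h^*$, and it fails for small $\theta_L$ otherwise. The right side of (3) is positive. Its left side is strictly concave in $\theta_L$, tends to zero at $0$, and is negative at $p$. Its maximum is $(1-m)pe^{-1-h}$, attained at $\theta_L=pe^{-1-h}$. ∎

### A.3 Proof of Theorem 2 and Corollary 2

Put $F(N)=|N|L(N)$. The Pinsker and $\chi^2$ inequalities give, for $n=|N|$,
$$
\tfrac12\underline q\,\|N-nq\|_q^2\le\tfrac12|N-nq|^2\le n^2D(N/n\|q)\le\|N-nq\|_q^2\le|N-nq|^2/\underline q.\tag{7}
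$$

**Lemma 3.** *Suppose no model is rational.*

(a) *For every $K$, there is $\varepsilon_K\in(0,1]$ with the following property. Every nonzero state with $F\le\varepsilon_K$ has size at least $K$ and is at least $e_1$. Any two distinct such states $N\le N'$ have $|N'|-|N|\ge K$.*

(b) *For large $H$, some state has $1\le|N|\le H$ and $F(N)\le CH^{-2/d}$.*

(c) *For each $\varepsilon>0$ and all large $H$, some state has $H/2\le|N|\le H$ and $F(N)\le\varepsilon$.*

*Proof.* (a) Since $F>0$ on nonzero states, $F(N)\to0$ forces $|N|\to\infty$. By (7), it then forces $N\ge e_1$. If the spacing claim failed, there would be a fixed $M\ne0$ and states $N$ with $F(N)\to0$ and $F(N+M)\to0$. The frequencies of $N$ and $N+M$ become arbitrarily close, so along a subsequence they have the same best model $q$. By (7), $M=|M|q$, and $q$ is rational.

(b) Dirichlet's theorem says that, for any $d$ real numbers and any integer $A\ge1$, some multiplier $1\le n\le A^d$ brings all of them within $1/A$ of integers (Cassels, 1957, Chapter I). Apply it to $d$ coordinates of a model $q$, with $A=\lfloor H^{1/d}\rfloor$. Round those coordinates of $nq$, and choose the last so that the sum is $n$. The resulting vector is within $d/A<1$ of $nq$ in each coordinate, so it is nonnegative. Now use (7).

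(c) The multiples of $q$ modulo $\mathbb Z^Y$ form a totally bounded set. For each $\eta>0$, there is therefore $n_1$ such that every $Hq$ is within $\eta$ of some $iq$ with $0\le i\le n_1$. Then $(H-i)q$ is within $\eta$ of an integer vector. Take $\eta$ small and use (7). ∎

#### Proof of Theorem 2(1)

For $1\le n=|N|<T$, put $c_N=\max_yb^2_N(y)$ and
$$
w(N)=c\sum_{j=n}^{T-1}j+(c_N-c)^+(T-1),\qquad A_T=\max_{1\le|N|<T}\frac{w(N)}{F(N)}.
$$
Then $cT(T-n)/2\le w(N)\le CT^2$. Lemma 3(b), with $H=T/2$, gives $A_T\ge T^{2+2/d}/C$ for large $T$.

*Step 1: $A_T$ is asymptotic to the maximum in (4).* Both expressions are maxima over pairs $(q,N)$. Their denominators are $n^2D(N/n\|q)$ and $\|N-nq\|_q^2$, and by (7) they have the same order. Their numerators are $O(T^2)$. At the maximizers of either expression, we therefore have $N-nq\to0$ and $n\to\infty$. Along such sequences, $\mu_N(q)\to1$, $c_N-c_q\to0$, and $n^2D(N/n\|q)\sim\frac12\|N-nq\|_q^2$. Also, $2w(N)$ is asymptotic to the numerator in (4). This proves the claim.

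*Step 2: lower bound.* Let $N$ attain $A_T$. Then $F(N)\to0$, so $N\ge e_1$ and $n\ge2$ for large $T$. Using point masses, move directly to $N$. Then wait, with a point mass on an outcome that is least likely under $r$. If $c_N>c$, use the last step for a move with an outcome that maximizes $b^2_N$.

This policy makes at most $n$ moves. By (5), its numerator is at least $w(N)/L(N)-\bar bT^2/\ell=nA_T-O(T^2)$. Hence $\kappa_T\ge A_T-O(T^2)$.

*Step 3: upper bound.* Consider a realized path with $\nu\ge1$ moves. By (5), its contribution to the numerator is at most
$$
S=\sum_{\text{waits}}\frac{jc}{L(N)}+\sum_{\text{moves}}\frac{jc_N}{L(N)},
$$
where $N$ is the state at step $j$. It suffices to show $S\le(1+o(1))\nu A_T$, uniformly over paths.

Fix $K$. If $\nu<K$, then $S=O_K(T^2)=o(A_T)$. Assume $\nu\ge K$. Let $N^*$ minimize $L$ among the states at steps $1,\dots,T-1$, and put $n^*=|N^*|\le\nu+1$.

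The step numbers of the waits sum to at most $\sum_{j=\nu+1}^{T-1}j$. If there is no move from $N^*$, then $n^*=\nu+1$, and the waits contribute at most $w(N^*)/L(N^*)$. Otherwise $n^*\le\nu$, and the waits and this move together contribute at most
$$
\frac{c\sum_{j=n^*+1}^{T-1}j+c_{N^*}(T-1)}{L(N^*)}\le\frac{w(N^*)+c(T-1-n^*)}{L(N^*)}\le\Big(1+\frac2T\Big)\frac{w(N^*)}{L(N^*)}.
$$
In both cases the contribution is at most $(1+2/T)(\nu+1)A_T$.

Each remaining move starts from a different state $N\ne N^*$ and contributes at most $\bar bT\nu/F(N)$. Those with $F(N)>\varepsilon_K$ contribute $O_K(\nu T^2)=o(\nu A_T)$ in total. By Lemma 3(a), there are at most $T/K$ others. We claim that each of these satisfies
$$
1/F(N)\le CA_T/T^2,\tag{8}
$$
with $C$ independent of $K$. Given (8), they contribute at most $C\nu A_T/K$. Then $\limsup\kappa_T/A_T\le1+C/K$, and letting $K\to\infty$ completes the proof.

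To prove (8), fix $\eta\in(0,1/2)$ such that distinct models are more than $3\eta$ apart in $\ell^1$. Every state $M$ with $0<|M|\le(1-\eta)T$ satisfies $1/F(M)\le2A_T/(c\eta T^2)$. It is enough to find such an $M$ with $F(M)\le CF(N)$.

If $|N|\le(1-\eta)T$, take $M=N$. If $n^*\le(1-\eta)T<|N|$, take $M=N^*$.

Otherwise both sizes exceed $(1-\eta)T$, and $F(N^*)\le2F(N)\le2$. The two states are ordered, so their frequencies are within $2\eta$ of each other. By (7), each frequency is within $O(1/T)$ of its best model. For large $T$, that is the same model $q$. Let $M$ be the larger state minus the smaller. Then $0<|M|<\eta T$, and
$$
\big|M-|M|q\big|\le\big|N-|N|q\big|+|N^*-n^*q|\le C\sqrt{F(N)}.
$$
By (7), $F(M)\le CF(N)$. ∎

#### Proof of Theorem 2(2)

Theorem 1 gives a trap when $k\ge\gamma\kappa_T$. For the converse, we show that $k<\gamma\kappa_T$ implies $R^2_2(e_1)>R^1_2(e_1)$ at all large horizons, and then apply Lemma 2. Since (6) is homogeneous in $(\gamma,k)$, set $\gamma=1$. Suppose the claim fails. Then along some sequence $T\to\infty$, with costs $k=k(T)$,
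$$
R:=R_2(e_1)=R^1_2(e_1)>0.
$$

A *path* is a sequence of $T-1$ waits and moves from $e_1$, with an outcome specified for each move. If it has $\nu$ moves, its *score* is $\Phi=\sum_jj\phi_j-k\nu$, where
$$
\phi_j=u(N):=c\Big(\frac1{L(N)}-\frac1\ell\Big)^+\ \text{ for a wait at }N,\qquad\phi_j=\frac{b^2_N(y)}{L(N)}\ \text{ for a move from }N\text{ with outcome }y.
$$
We have $\max_\pi f^1_N(\pi)=u(N)$. Together with (5), this gives two facts. The value of a policy is at most its expected score. Each path is followed by a policy whose value is at least
$$
\Phi-\frac{\bar b}\ell\sum_{\text{moves}}j.\tag{9}
$$

Let $P$ maximize the score among paths that begin with a wait. Then $\Phi(P)\ge R>0$, so $P$ has $\nu\ge1$ moves. Let $N^*$ minimize $L$ among its states at steps $1,\dots,T-1$. Write $n^*=|N^*|$, $L^*=L(N^*)$ and $u^*=u(N^*)$. We will construct a policy with value above $\Phi(P)$, which is a contradiction.

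*Step 1: the best state fits well.* By Lemma 3(c), there are states with sizes in $[T/4,T/2]$ and $F\to0$. Moving to such a state and waiting there shows that
$$
(R+kT)/T^3\to\infty.\tag{10}
$$
Also,
$$
R+k\nu\le\Phi(P)+k\nu\le\bar bT^2/L^*.\tag{11}
$$
Dividing (11) by $\nu\le T$ and using (10) gives $\nu L^*\to0$. Hence $F(N^*)\to0$, $n^*\to\infty$, $u^*\sim c/L^*$ and $n^*/u^*\to0$.

*Step 2: deficits.* Put $\omega=2\bar b/c$ and $K=\lceil4\omega\rceil$. Call a size $n$ *good* if the state of that size on $P$ has $L\le2\omega L^*$. The size $n^*$ is good. All good sizes have $F\le2\omega(\nu+1)L^*\to0$. By Lemma 3(a), they are eventually at least $K$ apart.

Call $u^*-\phi_j$ the *deficit* of step $j$. Waits have nonnegative deficits. Let the move from size $n$ occur at step $j_n$, with deficit $\Delta_n$. For large $T$ we have $u^*\ge c/(2L^*)$, so a move from $N$ has $\phi_j\le\omega u^*L^*/L(N)$. Therefore
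$$
\Delta_n\ge u^*\big(\tfrac12-\omega\mathbf 1\{n\text{ is good}\}\big).\tag{12}
$$

*Step 3: late moves.* Put $Z=\sum_{n=n^*}^\nu j_n$. We show that $Z=o(u^*)$. We may assume $\nu\ge n^*$, since otherwise $Z=0$. Replacing every step after arrival at $N^*$ by a wait cannot raise the score. Thus
$$
k+\sum_{n=n^*}^\nu j_n\Delta_n\le0.
$$
Each good size in $[n^*,\nu]$, except the largest, starts a block of $K$ consecutive sizes within this interval. These blocks are disjoint, and $j_n$ is increasing. The sum of $j_n$ over the good sizes is therefore at most $T+Z/K$. By (12),
$$
k+u^*(Z/4-\omega T)\le0.
$$
So $Z\le4\omega T$ and $k\le\omega Tu^*$. With (11), this gives $R+kT=O(T^2u^*)$. By (10), $u^*/T\to\infty$, and hence $Z=o(u^*)$.

*Step 4: starting at once is better.* Let $P'$ make the first $n^*-1$ moves of $P$ at steps $1,\dots,n^*-1$. It then waits at $N^*$ until $P$ arrives, and copies $P$ from then on. Comparing deficits gives
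$$
\Phi(P')-\Phi(P)\ge\sum_{n<n^*}(j_n-n)\Delta_n.
$$
The weights $j_n-n$ are nondecreasing and at least one. Since $n^*$ is good, at most $i/K$ of the sizes $n^*-i,\dots,n^*-1$ are good. By (12), their deficits sum to at least $iu^*/4$. Summation by parts gives
$$
\Phi(P')-\Phi(P)\ge(n^*-1)u^*/4.
$$
The loss in (9) for $P'$ is at most $(\bar b/\ell)((n^*)^2+Z)=o(n^*u^*)$. For large $T$, some policy therefore has value above $\Phi(P)\ge R$. This is the required contradiction. ∎

*Proof of Corollary 2.* The lower bound is trivial if a model is rational. Otherwise it follows from $A_T\ge T^{2+2/d}/C$. The second claim follows from (4).

There are $O(n^d)$ states of size $n$. The set of $q$ with $\delta_q(n)\le\varepsilon$ therefore has measure $O(\varepsilon^d)$. By Borel–Cantelli, for almost every $q$ and every $\eta>0$,
$$
\inf_nn^{1/d+\eta}\delta_q(n)>0.\tag{13}
$$
Substituting in (4) gives the growth rate of $\kappa_T$. Theorems 1(2) and 2(2) then give the longest horizon. ∎

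### A.4 Proof of Theorem 3

*Convergent case.* Fix a contract. Let $X$ be the infimum of $\sum_{t\ge2}\beta^{t-2}x_t$ over outcome sequences following the breakthrough. For every $y$,
$$
\min z\le G^a_N(z;\lambda)\le z(y)+\bar b/\lambda .
$$
Iterating the first inequality along routine play gives $V^1_2\ge X$.

Iterate the second along any outcome sequence, with the agent innovating at date 2 and optimizing afterward. The remainder vanishes because values are bounded. By (7), a state of size $n$ has $1/L\le(2n/\underline q)\sum_q\delta_q(n)^{-2}$, and it can occur only at steps $j\ge n$. Taking the infimum over outcome sequences,
$$
V^2_2\le X-k+\frac{2\gamma\bar b}{\underline q}\sum_q\sum_{n\ge1}\frac n{\delta_q(n)^2}\sum_{j\ge n}\beta^{j-1}j\le X-k+\frac{2\gamma\bar b\,\Sigma}{\underline q(1-\beta)^2}.
$$

*Divergent case.* By Theorem 1(1), we may assume that no model is rational. We use contracts that pay zero after a finite date $T$. In this part, constants may also depend on $k$, $\gamma$ and $\beta$.

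Let $\Psi_T$ be the maximum of
$$
\gamma\sum_{j=1}^{T-1}\beta^{j-1}j\,\frac{b^{a}_{N}(y)}{L(N)}
$$
over sequences of actions and outcomes starting from $e_1$, where $(a,y,N)$ refers to step $j$. Let $\Psi^1_T$ be the maximum over the sequences that start with a wait. By (5) and (6),
$$
R_2(e_1)\ge\Psi_T-C,\qquad R^1_2(e_1)\le\Psi^1_T.
$$

For some $q$, the series defining $\Sigma$ diverges when restricted to $I=\{n:\delta_q(n)<\underline q/2\}$. For $n\in I$, let $N^{(n)}$ attain $\delta_q(n)$. Each coordinate of $N^{(n)}$ is within $\underline q/2$ of the corresponding coordinate of $nq$. These states are therefore at least $e_1$ and increase with $n$. A single path that moves at every step visits them all. Since $L(N^{(n)})\le\delta_q(n)^2/n$, we obtain $\Psi_T\to\infty$.

Choose $\beta'<1$ and $j_0$ such that $\beta j/(j-1)\le\beta'$ for $j>j_0$. The first $j_0$ terms of any sequence are uniformly bounded. Deleting an initial wait advances all later terms by one step, so $\Psi^1_T\le C+\beta'\Psi_T$. Thus $R_2(e_1)>R^1_2(e_1)$ for large $T$, and Lemma 2 applies.

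*Size of the exceptional set.* By (13), $\Sigma<\infty$ almost everywhere. The function $\Sigma$ is lower semicontinuous in the models, so $\{\Sigma=\infty\}$ is a $G_\delta$ set. It contains the rational roadmaps, so it is dense. ∎

### A.5 Proof of Theorem 4

The next lemma is a version of the continuity argument in Mudekereza (2026, Appendix E.2).

**Lemma 4.** *Fix a contract and $\varepsilon>0$. There are $H$ and $\eta>0$ with the following property. If the beliefs and concerns in (1) are changed by at most $\eta$ at all nodes within $H$ periods of a given node, and arbitrarily elsewhere, then $V^1$ and $V^2$ at that node change by at most $\varepsilon$.*

*Proof.* All values are uniformly bounded, and $\lambda_t(N)\le\bar b/\gamma$. The one-period criteria are 1-Lipschitz in $z$ and uniformly continuous in $(z,\mu,\lambda)$ on compact sets, including at $\lambda=0$. Iterating (1) for $H$ periods bounds the change by $o_\eta(1)/(1-\beta)+O(\beta^H)$, where $o_\eta(1)\to0$ as $\eta\to0$. ∎

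The function $L$ extends to a continuous, positively homogeneous function on $\mathbb R^Y_+$, and $\lambda_t(N)=L(N/(t-1))/\gamma$. Over $H$ periods, the concern therefore changes by $o(1)$, uniformly as $t\to\infty$. Posterior odds change by a bounded factor.

Compare the agent with one whose belief is frozen at $q$ and whose concern is frozen at $\lambda_t(N)$. The frozen agent's continuation value does not depend on his action. By Lemma 4, for each $\varepsilon>0$ there is $\eta>0$ such that, whenever $t$ is large and $\mu_N(q)\ge1-\eta$,
$$
\big|V^2_t-V^1_t-[\,g_q(z;\lambda_t(N))-g_r(z;\lambda_t(N))-k\,]\big|\le\varepsilon.\tag{14}
$$
Here $z$ is the current payment plus the frozen agent's discounted continuation value.

Draw the outcomes of successive innovations in advance, and let $M_n$ count the first $n$ of them. Almost surely, $L(M_n)/n\to D_*$. Let $n_t$ be the number of innovations before date $t$.

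*Part 1.* Fix $\varepsilon\in(0,k)$ and the corresponding $\eta$. Call $n$ *settled* if $\mu_{M_n}(q)\ge1-\eta$ for some $q\in Q_*$. We first show that the settled integers have density one almost surely.

Models outside $Q_*$ lose all posterior weight by the strong law. The log odds $S_n$ of two distinct models in $Q_*$ form a nondegenerate random walk with bounded, mean-zero increments. The Berry–Esseen theorem gives $\mathbb P(|S_n|\le A)=O(n^{-1/2})$ for fixed $A$. Thus $\sum_nn^{-1}\mathbf 1\{|S_n|\le A\}<\infty$ almost surely. By Kronecker's lemma, $\{n:|S_n|\le A\}$ has density zero. Taking $A$ large proves the claim.

For $q\in Q_*$ we have $r\le e^{\Lambda_*}q$, so $g_q(z;\lambda)-g_r(z;\lambda)\le\Lambda_*/\lambda$. Suppose the agent innovates at a late date $t$ with $n_t$ large and settled. By (14), $\lambda_t\le\Lambda_*/(k-\varepsilon)$, and hence
$$
n_t\le(1+o(1))\frac{k\alpha_*}{k-\varepsilon}\,t.
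$$
We may assume $n_t\to\infty$. Before any late date $t'$, the agent has innovated from a settled size $(1-o(1))n_{t'}$. Thus $\limsup\alpha_t\le k\alpha_*/(k-\varepsilon)$. Let $\varepsilon\to0$.

*Part 2.* Let $(q^*,y^*)$ attain $\Lambda_*>0$, and choose $\max\{0,\alpha\}<\alpha'<\alpha''<\min\{1,\alpha_*\}$. Choose a sequence $(v_t)$ in $Y$, with period $\tau$, that equals $y^*$ on a fraction at least $\alpha''$ of dates and takes each value on two consecutive dates. The contract pays $B\,\mathbf 1\{y_t\ne v_t\}$, with $B$ large. Values then depend only on $(t,N)$.

*Step 1: innovation has positive frequency.* For a belief $\mu$, let $\bar q_\mu$ be its mean and $\mu|y'$ its update after outcome $y'$. Define
$$
\Gamma_y(\mu)=r(y)-\bar q_\mu(y)+\beta\sum_{y'}\bar q_\mu(y')\big(r(y)-\bar q_{\mu|y'}(y)\big)^+ .
$$
The sum $\sum_y\Gamma_y(\mu)$ is nonnegative, and it vanishes only if $\bar q_{\mu|y'}=r$ for all $y'$. That would imply $\bar q_\mu=r$ and $\sum_q\mu(q)q(y)^2=r(y)^2$ for all $y$. Then $\mu$ would be concentrated on $r\notin Q$. By compactness, we can therefore take $B$ so large that $B\max_y\Gamma_y(\mu)\ge2k+1$ for every $\mu$.

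Let $U^0_t$ be the expected discounted payment from permanent routine play under $r$. A Bayesian with $\lambda\equiv0$ obtains at least $U^0_t+\beta^\tau$, as follows. He waits for two consecutive dates at which $v_t$ maximizes $\Gamma_y(\mu)$. He innovates at the first, and innovates at the second if the updated probability of $v_t$ is below $r(v_t)$.

By Lemma 4, there is $\alpha_0>0$ such that $W_t(N)\ge U^0_t+\beta^\tau/2$ whenever $t$ is large and $|N|\le\alpha_0t$. If waiting is optimal at the next $H$ dates, then $W_t(N)\le U^0_t+\beta^HB/(1-\beta)$, because $g_r(z;\lambda)\le r\cdot z$. For large $H$, these bounds conflict. At late dates with $n_t\le\alpha_0t$, the agent thus innovates within $H$ periods. Hence
$$
\liminf\alpha_t\ge\underline\alpha:=\min\{\alpha_0,1/H\}>0.
$$

*Step 2: innovation when $q^*$ is believed.* If $v_t=y^*$ and $q=q^*$, the bracket in (14) equals
$$
\frac1\lambda\log\frac{r(y^*)+(1-r(y^*))e^{-\lambda B}}{q^*(y^*)+(1-q^*(y^*))e^{-\lambda B}}-k .
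$$
This expression extends continuously to $\lambda=0$ and increases with $B$. Its limit as $B\to\infty$ is positive, possibly infinite, at each $\lambda\in[0,\alpha''D_*/\gamma]$. By compactness, it is bounded below by a positive constant on that interval for large $B$. Fix $B$ satisfying this requirement and that of Step 1.

By (14), for some $\eta>0$ the agent innovates at every late date with $v_t=y^*$, $\mu_{M_{n_t}}(q^*)\ge1-\eta$ and $n_t\le\alpha't$. Suppose the condition on beliefs holds throughout a late interval $[t_1,t_2]$. Consider the last date in it with $n_t>\alpha't$, or $t_1$ if there is none. Counting the innovations after that date gives
$$
n_{t_2}\ge\alpha'(t_2-t_1)-O(1).\tag{15}
$$
If $Q_*=\{q^*\}$, the condition on beliefs holds at all late dates. Then (15) gives $\liminf\alpha_t\ge\alpha'$.

*Step 3: ties.* Suppose $Q_*$ is not a singleton, so that $p_*$ has full support. For $q\in Q_*\setminus\{q^*\}$, the log odds of $q^*$ against $q$ at $M_i$ equal a constant plus $(M_i-ip_*)\cdot\log(q^*/q)$. Moreover,
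$$
(q^*-p_*)\cdot\log(q^*/q)=D(q^*\|q)>0.
$$

Fix an integer $A\ge2$. By Donsker's theorem, the process $(M_{\lfloor n\sigma\rfloor}-n\sigma p_*)/\sqrt n$ converges to a Brownian motion that is nondegenerate on the hyperplane of vectors with sum zero. With probability bounded away from zero for large $n$, it therefore stays in a small ball around $q^*-p_*$ for all $\sigma\in[1,A]$.

This happens for infinitely many $n$ with positive probability. That event is unchanged by finite permutations of the draws, so by the Hewitt–Savage zero–one law it has probability one. Almost surely, then, there are infinitely many $n$ such that $\mu_{M_i}(q^*)\ge1-\eta$ for all $i\in[n,An]$.

For large such $n$, the agent reaches size $n$ at a date $t_1\le2n/\underline\alpha$, and size $An$ at a date $t_2\ge An$. By (15),
$$
\limsup\alpha_t\ge\alpha'\Big(1-\frac2{\underline\alpha A}\Big),
$$
which exceeds $\alpha$ for large $A$. ∎
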